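\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{otherth}{Theorem}
\newtheorem{otherl}[otherth]{Lemma}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sums of compensated compactness quantities]
{Finite sums of compensated compactness quantities
in Hardy and Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B30, 42B37, 35E20, 35J96}

\keywords{Compensated compactness, null Lagrangians, Hardy spaces,
weak factorization}

\begin{abstract}
We determine which compensated compactness quantities of a constant rank
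operator span the Hardy space $\Ha^1(\Rn)$, or $L^p(\Rn)$ for $1<p<\infty$.
The criterion is algebraic and does not depend on $p$. When it holds,
a bounded number of terms is enough. In particular, every function in these
spaces is a signed sum of boundedly many Hessian determinants.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A well-known theorem of Coifman, Lions, Meyer and Semmes \cite{clms} says
that the Jacobian of a map in the homogeneous Sobolev space
$\dot W^{1,n}(\Rn,\Rn)$ belongs to the real Hardy space $\Ha^1(\Rn)$, and
that so does the scalar product of a divergence free and a curl free field
in $L^2$. The same authors took up the problem of identifying the space that
such a quantity generates. Using the commutator theorem of Coifman, Rochberg
and Weiss \cite{crw}, they expanded every function in $\Ha^1$ into an
absolutely convergent series of div-curl products, and similarly of
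Jacobians. Hyt\"onen \cite{hy} obtained the corresponding series of Jacobians
for functions in $L^p$, $1<p<\infty$. These expansions break down if the
inhomogeneous Sobolev norm is used \cite{li}, and according to the recent
preprint \cite{nj} the series cannot be replaced by a single Jacobian.

Jacobians and div-curl products are two members of a large family. Let
$n\ge2$, let $V$ be a real inner product space of finite dimension, and let
$$
\A=\sum_{|\alpha|=l}A_\alpha\partial^\alpha,\qquad
\A(\xi)=\sum_{|\alpha|=l}A_\alpha\xi^\alpha,
$$
be a nonzero differential operator of order $l\ge1$ and its symbol, where the
$A_\alpha$ are linear maps from $V$ into a Euclidean space. Throughout the
paper we make the standard assumptions of the theory of compensated
compactness (see \cite{mu,gr}):
\begin{equation}\label{rank}
\operatorname{rank}\A(\xi)\ \text{ is constant for }\xi\ne0,\qquad
\operatorname{span}\bigcup_{\xi\ne0}\ker\A(\xi)=V.
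\end{equation}
We write $L^q_\A$ for the space of fields $v\in L^q(\Rn,V)$ with $\A v=0$.
A homogeneous polynomial $F:V\to\R$ of degree $s\ge2$ is a
\emph{null Lagrangian}, or a compensated compactness quantity, if
\begin{equation}\label{null}
\int_{\Rn}F(v)\,dx=0\qquad
\text{for all }v\in C_c^\infty(\Rn,V)\text{ with }\A v=0 .
\end{equation}
Guerra and Rai\c{t}\u{a} \cite{gr} proved that these are exactly the
homogeneous nonlinear polynomials that are weakly continuous along solutions
of $\A v=0$, and that each of them maps $L^s_\A$ into $\Ha^1$. If we put
$\Ha^p=L^p(\Rn)$ for $1<p<\infty$, then $F$ maps $L^{sp}_\A$ into $\Ha^p$
for every $p\ge1$.

Much less is known about the converse question, which asks for which $F$ the
functions $F(v)$ generate $\Ha^p$. For $s=2$ and $p=1$ it is a question on
lower bounds for paracommutators, and sufficient conditions are available
(see \cite{jp,lmzw}). For a general null Lagrangian the problem has, to our
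knowledge, remained open, and we know of no result of this kind even for the
Hessian determinant in dimension $n\ge3$.

Here we solve the problem for all operators satisfying \eqref{rank}, all
null Lagrangians and all $1\le p<\infty$. It turns out that infinite series
are never needed in order to generate $\Ha^p$. Write
$F'(a)h=\langle\nabla F(a),h\rangle$ for the derivative of $F$ at $a$ in the
direction $h$. We say that $F$ is \emph{degenerate at} $\xi\ne0$ if
$$
F'(a)h=0\qquad\text{for all }a\in V\text{ and }h\in\ker\A(\xi),
$$
that is, if $F$ is invariant under translations by $\ker\A(\xi)$. If there
is no such $\xi$, we call $F$ \emph{nondegenerate}. Our main result reads as
follows.

\begin{thm}\label{main}
Let $F$ be a null Lagrangian of degree $s\ge2$, and let $1\le p<\infty$.
The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is nondegenerate.
\item[(ii)] There are an integer $N$ and a constant $C$ such that every
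$f\in\Ha^p$ can be written as
$$
f=\sum_{j=1}^N\pm F(v_j),\qquad v_j\in L^{sp}_\A,\qquad
\sum_{j=1}^N\|v_j\|_{sp}^s\le C\|f\|_{\Ha^p}.
$$
\item[(iii)] Every $f\in\Ha^p$ is the sum of a series $\sum_j\pm F(v_j)$
with $v_j\in L^{sp}_\A$ and $\sum_j\|v_j\|_{sp}^s<\infty$.
\end{itemize}
\end{thm}

\textit{Remarks.} All function spaces are real. Condition (i) is automatic
if there is no direction in $V$ along which $F$ is constant. When $s$ is
odd, the signs can be absorbed into the fields. The number $N$ given by the
proof depends on $n$, $p$, $\A$ and $F$; we do not determine its least
value.

\medskip

Theorem \ref{main} has a dual formulation. The dual space $(\Ha^p)^*$ is
$BMO$ for $p=1$ and $L^{p'}$ for $p>1$, where $p'$ is the conjugate
exponent. Each $b\in(\Ha^p)^*$ defines a form
$T_b(v)=\langle b,F(v)\rangle$ on $L^{sp}_\A$, with norm
$$
\|T_b\|=\sup\{|T_b(v)|:\ v\in L^{sp}_\A,\ \|v\|_{sp}\le1\}.
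$$

\begin{thm}\label{forms}
Let $F$ be a null Lagrangian of degree $s\ge2$, and let $1\le p<\infty$.
Then $\|T_b\|\asymp\|b\|_{(\Ha^p)^*}$ for all $b\in(\Ha^p)^*$ if and only if
$F$ is nondegenerate.
\end{thm}

In \cite{clms} and \cite{hy} an estimate of this type comes first, and the
series is then produced by duality. That route gives no bound on the number
of terms, so we argue differently. From the given function $f$ we build a
bounded number of fields $w_i$, and then we solve a \emph{linear} equation
whose coefficients are the $F'(w_i)$.

\begin{thm}\label{linear}
Let $F$ be a nondegenerate null Lagrangian of degree $s\ge2$, and let
$1\le p<\infty$. There is an integer $N_1$ such that every $f\in\Ha^p$ can
be written as
$$
f=\sum_{i=1}^{N_1}F'(w_i)h_i,
$$
where $w_i,h_i\in L^{sp}_\A$ and
$\|w_i\|_{sp}+\|h_i\|_{sp}\lesssim\|f\|_{\Ha^p}^{1/s}$.
\end{thm}

In the degenerate case the obstruction is that certain lacunary Fourier
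coefficients of $F(v)$ are absolutely summable. Fix a real Schwartz function
$\chi\not\equiv0$ whose Fourier transform is supported in the unit ball.
Given a unit vector $\xi_0$, set
\begin{equation}\label{bj}
b_j(x)=\chi(x)\cos\big(2^{j^2}\xi_0\cdot x\big),\qquad j\ge1 .
\end{equation}

\begin{thm}\label{lacunary}
Let $F$ be a null Lagrangian of degree $s\ge2$ that is degenerate at the
unit vector $\xi_0$, and let $1\le p<\infty$. Then
$$
\sum_{j=1}^\infty|\langle b_j,F(v)\rangle|\lesssim\|v\|_{sp}^s,
\qquad v\in L^{sp}_\A .
$$
\end{thm}

We single out the case of the Monge--Amp\`ere operator and its relatives.
Let $\sigma_k(a)$ be the sum of the principal $k\times k$ minors of a
symmetric matrix $a$, so that $\sigma_n(\nabla^2u)=\det\nabla^2u$.

\begin{cor}\label{hessian}
Let $2\le k\le n$ and $1\le p<\infty$. There is $N=N(n,k,p)$ such that every
$f\in\Ha^p$ is of the form $f=\sum_{j=1}^N\pm\sigma_k(\nabla^2u_j)$, with
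$u_j\in\dot W^{2,kp}(\Rn)$ and
$\sum_j\|\nabla^2u_j\|_{kp}^k\lesssim\|f\|_{\Ha^p}$.
\end{cor}

Section \ref{pre} collects the known facts that we use. In Section
\ref{sums} we deduce Theorems \ref{main} and \ref{forms}, and Corollary
\ref{hessian}, from Theorems \ref{linear} and \ref{lacunary}. These two
theorems are proved in Sections \ref{proof-linear} and \ref{proof-lacunary},
and Section \ref{further} discusses more examples.

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on
$n,p,\A,F$ and on auxiliary functions fixed once and for all, and
$X\asymp Y$ when $X\lesssim Y\lesssim X$.

\section{Preliminaries}
\label{pre}

The upper estimate for null Lagrangians is part of \cite[Theorem A]{gr} when
$p=1$, and it is trivial when $p>1$.

\begin{otherth}\label{upper}
If $F$ is a null Lagrangian of degree $s\ge2$ and $1\le p<\infty$, then
$\|F(v)\|_{\Ha^p}\lesssim\|v\|_{sp}^s$ for all $v\in L^{sp}_\A$.
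\end{otherth}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$,
and $\mu(D)$ denotes the multiplier operator with symbol $\mu$. Let
$\Pi(\xi)$ be the orthogonal projection of $V$ onto $\ker\A(\xi)$. The
existence of a potential for $\A$ is due to Rai\c{t}\u{a} \cite{ra}. We need
it in the following form.

\begin{otherl}\label{potential}
There is a homogeneous polynomial $\kappa$ of even degree $m\ge2$, positive
on $\Rn\setminus\{0\}$, such that $\B(\xi)=\kappa(\xi)\Pi(\xi)$ is a
polynomial in $\xi$.
\end{otherl}

Indeed, if $\mu_1,\dots,\mu_d$ are the nonzero eigenvalues of
$\A(\xi)^*\A(\xi)$, one takes $\kappa=\prod_i\mu_i$ and
$\B(\xi)=\prod_i(\mu_iI-\A(\xi)^*\A(\xi))$. The elementary symmetric
functions of the $\mu_i$ are, up to sign, coefficients of a characteristic
polynomial, and so they are polynomials in $\xi$.

The differential operator $\B=\B(D)$ has real coefficients, and $\A\B=0$.
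We record three consequences. First, if $a\in\ker\A(\xi)$ and
$u(x)=(\xi\cdot x)^ma$, then $\B u=\pm m!\,\kappa(\xi)a$. By \eqref{rank} it
follows that
\begin{equation}\label{const}
\text{every constant field equals $\B u$ for some polynomial map $u$.}
\end{equation}
Second, let $\widetilde F$ be the symmetric $s$-linear form with
$\widetilde F(a,\dots,a)=F(a)$, so that
$F'(a)h=s\widetilde F(a,\dots,a,h)$. By \eqref{null}, polarization and
density,
\begin{equation}\label{null2}
\int_{\Rn}\widetilde F(\B u_1,\dots,\B u_s)\,dx=0
\end{equation}
for all Schwartz maps $u_1,\dots,u_s$, which by multilinearity may be
complex. Third, let $1<q<\infty$. By Mikhlin's theorem, $\Pi(D)$ is bounded
on $L^q$. If $v\in L^q_\A$, then $\B v=\kappa(D)v$ by the product formula
for $\B$. Thus $\Pi(D)v-v$ is an $L^q$ solution of the elliptic equation
$\kappa(D)u=0$, and so it vanishes. Consequently the fields $v\in L^q_\A$
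with $\widehat v\in C_c^\infty(\Rn\setminus\{0\})$ are dense in $L^q_\A$.

For a Schwartz function $\varphi$, put $\varphi_t(x)=t^{-n}\varphi(x/t)$ and
define the area function
$$
S_\varphi f(z)=\bigg(\iint_{|x-z|<t}|\varphi_t*f(x)|^2\,
\frac{dx\,dt}{t^{n+1}}\bigg)^{1/2}.
$$
The next estimate is classical; see \cite{fs} or
\cite[Chapters I and III]{st}.

\begin{otherth}\label{area}
If $\int\varphi=0$ and $1\le p<\infty$, then
$\|S_\varphi f\|_p\lesssim\|f\|_{\Ha^p}$.
\end{otherth}

Balls are open, $cB$ is the ball concentric with $B$ whose radius is $c$
times as large, and $M$ is the uncentered Hardy--Littlewood maximal operator
over balls. We also need a version of the Whitney covering lemma.

\begin{otherl}\label{whitney}
There is an integer $N_0=N_0(n)$ such that every open set
$\Omega\subsetneq\Rn$ admits a countable family $\W$ of balls with the
following properties:
\begin{itemize}
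\item[(i)] $2B\subset\Omega$ for every $B\in\W$.
\item[(ii)] Every ball $B'$ with $40B'\subset\Omega$ is contained in some
$B\in\W$.
\item[(iii)] $\W$ can be colored with $N_0$ colors so that the doubles of
the balls of any one color are pairwise disjoint.
\end{itemize}
\end{otherl}

To obtain this version, let
$t(x)=\operatorname{dist}(x,\Rn\setminus\Omega)/10$, choose a maximal set of
points $x\in\Omega$ for which the balls $B(x,t(x)/10)$ are disjoint, and let
$\W$ consist of the corresponding balls $B(x,t(x))$. For every $y\in\Omega$
there is a chosen $x$ with $t(y)\le2t(x)$ and $|x-y|<3t(x)/10$, which gives
(ii). Two balls whose doubles meet have comparable radii. Hence each double
meets a bounded number of other doubles, and a greedy coloring gives (iii).

\section{Finite sums and forms}
\label{sums}

In this section we take Theorems \ref{linear} and \ref{lacunary} for
granted and derive the other results of the introduction.

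\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{forms}}]
Suppose that $F$ is nondegenerate. The function $t\mapsto F(w+th)$ is a
polynomial of degree at most $s$, so by Lagrange interpolation there are
constants $c_0,\dots,c_s$, depending only on $s$, with
$$
F'(w)h=\sum_{t=0}^sc_tF(w+th)=\sum_{t=0}^s\pm F\big(|c_t|^{1/s}(w+th)\big).
$$
Therefore Theorem \ref{linear} gives (ii) of Theorem \ref{main}, with
$N=(s+1)N_1$. Clearly (ii) implies (iii). It also gives
$$
|\langle b,f\rangle|\le\|T_b\|\sum_j\|v_j\|_{sp}^s
\lesssim\|T_b\|\,\|f\|_{\Ha^p},
$$
so that $\|b\|_{(\Ha^p)^*}\lesssim\|T_b\|$. The reverse inequality follows
from Theorem \ref{upper}.

Suppose now that $F$ is degenerate at a unit vector $\xi_0$. With $b_j$ as
in \eqref{bj}, consider the orthogonal series
$$
f_0=\sum_{j=1}^\infty\frac{b_j}{j}.
$$
The spectrum of $b_j$ lies within distance $1$ of $\pm2^{j^2}\xi_0$. Hence
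each $b_j$ has a bounded number of nonzero Littlewood--Paley pieces, each of
these is $O((1+|x|)^{-n-1})$ uniformly in $j$, and each dyadic annulus meets
the spectra of boundedly many $b_j$. So the Littlewood--Paley square
function of $f_0$ is $O((1+|x|)^{-n-1})$, and $f_0\in\Ha^p$ for every
$p\ge1$. Moreover,
$$
\langle b_j,f_0\rangle=\frac{\|\chi\|_2^2}{2j},
$$
which is not summable. On the other hand, Theorem \ref{lacunary} shows that
$\sum_j|\langle b_j,f\rangle|<\infty$ whenever $f$ is given by a series as
in (iii). Thus (iii) fails. Finally, for $b=b_1+\dots+b_J$, Theorem
\ref{lacunary} gives $\|T_b\|\lesssim1$ uniformly in $J$, while
$\langle b,f_0\rangle\to\infty$ as $J\to\infty$. So the equivalence of norms
in Theorem \ref{forms} fails as well.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{hessian}}]
Let $V$ be the space of symmetric matrices, and let $\A$ be the curl taken
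row by row. Then $\ker\A(\xi)$ is the line spanned by $\xi\otimes\xi$, so
\eqref{rank} holds, and $L^q_\A$ consists of the Hessians of the functions
in $\dot W^{2,q}$. As a sum of minors, $\sigma_k$ is a null Lagrangian. It
is nondegenerate because
$\sigma_k'(I)(\xi\otimes\xi)=\binom{n-1}{k-1}|\xi|^2$.
\end{proof}

\section{Proof of Theorem~\ref{linear}}
\label{proof-linear}

Throughout this section $F$ is nondegenerate, and
$$
q=sp,\qquad r=2q .
$$
For a ball $B$, let $\T(B)=\{\B u:u\in C_c^\infty(B,V)\}$. Let $Y_0(B)$ be
the linear span of the functions $F(v)$ with $v\in\T(B)$, and let $Y(B)$ be
its closure in $L^r(\Rn)$. These spaces increase with $B$, and they are
carried into one another by translations and dilations. Observe that
\begin{equation}\label{member}
\widetilde F(\B u_1,\dots,\B u_s)\in Y_0(B)\qquad
\text{if }u_1\in C_c^\infty(B,V),\quad u_2,\dots,u_s\in C^\infty(\Rn,V).
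\end{equation}
To see this, multiply $u_2,\dots,u_s$ by a function in $C_c^\infty(B)$ that
equals $1$ near the support of $u_1$, and polarize.

For each $\xi\ne0$ there is $a\in V$ with $\Pi(\xi)\nabla F(a)\ne0$. By
compactness of the sphere, we can choose $a_1,\dots,a_{J_0}\in V$ so that
$$
P(\xi)=\sum_{j=1}^{J_0}\langle\B(\xi)\nabla F(a_j),\nabla F(a_j)\rangle
=\kappa(\xi)\sum_{j=1}^{J_0}|\Pi(\xi)\nabla F(a_j)|^2
$$
is positive for all $\xi\ne0$. Thus $P(D)$ is a scalar elliptic operator,
homogeneous of order $m$, and
\begin{equation}\label{P}
P(D)\phi=\sum_{j=1}^{J_0}F'(a_j)\,\B\big(\phi\,\nabla F(a_j)\big).
\end{equation}
By \eqref{const} and \eqref{member},
\begin{equation}\label{PY}
P(D)\phi\in Y_0(B)\qquad\text{for all }\phi\in C_c^\infty(B).
\end{equation}
We first solve the linear problem on one ball, up to a small error.

\begin{lemma}\label{local}
Let $U$ be the unit ball and let $\e>0$. There are fields
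$\omega_1,\dots,\omega_J\in\T(2U)$ and a constant $C_\e$ such that every
$y\in Y(U)$ can be written as
$$
y=\sum_{j=1}^JF'(\omega_j)h_j+z,
$$
where $h_j\in\T(2U)$, $z\in Y(2U)$, $\|h_j\|_r\le C_\e\|y\|_r$ and
$\|z\|_r\le\e\|y\|_r$.
\end{lemma}

\begin{proof}
The operator $P(D)$ has a real fundamental solution that is smooth away from
the origin \cite[Section 7.1]{ho}. Cutting it off, we get a distribution $K$
with compact support in $\frac12U$ such that $P(D)K=\delta_0-\rho$, where
$\rho\in C_c^\infty(\frac12U)$. By \eqref{const}, for $j\le J_0$ we can
choose $\omega_j\in\T(2U)$ equal to $a_j$ on $\frac32U$.

Let $y_0\in Y_0(U)$ with $\|y_0\|_r\le1$. Put
$\phi=K*y_0\in C_c^\infty(\frac32U)$, and
$h_j=\B(\phi\,\nabla F(a_j))$ for $j\le J_0$. Then \eqref{P} gives
\begin{equation}\label{param}
y_0=P(D)\phi+\rho*y_0=\sum_{j=1}^{J_0}F'(\omega_j)h_j+\rho*y_0 .
\end{equation}
Mikhlin's theorem, applied to $\B(\xi)/P(\xi)$, shows that
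$\|h_j\|_r\lesssim\|P(D)\phi\|_r\lesssim1$.

By \eqref{PY} and \eqref{param}, the set of all functions $\rho*y_0$
obtained in this way is contained in $Y_0(2U)$. By the Arzel\`a--Ascoli
theorem it is totally bounded in $L^r$, so it contains a finite $\e/2$-net.
Choose $\omega_{J_0+1},\dots,\omega_J\in\T(2U)$ so that each element of the
net is a linear combination
$$
\sum_{j>J_0}c_jF(\omega_j)=\sum_{j>J_0}F'(\omega_j)\frac{c_j\omega_j}{s}.
$$
Since the net is finite, the fields $h_j=c_j\omega_j/s$ that occur here are
bounded in $L^r$ by a constant depending on $\e$. We have thus represented
$y_0$ in the required form, with an error in $Y_0(2U)$ of norm at most
$\e/2$. For $y\in Y(U)$ of norm one, choose $y_0$ as above with
$\|y-y_0\|_r\le\e/2$, and add $y-y_0$ to the error.
\end{proof}

The lemma will be applied on a hierarchy of balls adapted to $f$. The local
solutions are added up within boundedly many classes, and the interaction
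between different balls of a class is treated as a further error. All errors
are then removed by iteration, as in the weak factorization theorems of
\cite{crw} and \cite{uc}. The number of terms stays bounded because the same
fields $w_i$ serve at every stage of the iteration.

\begin{proof}[\textbf{Proof of Theorem~\ref{linear}}]
We may assume that $\|f\|_{\Ha^p}=1$.

\medskip
\noindent\textit{Step 1: the balls.}
Let $\eta\in C_c^\infty(\frac12U)$ be even, nonnegative and not identically
zero, and put $\psi=P(D)\eta$. Then $\psi$ is real and even, $\int\psi=0$,
and $\widehat\psi(\xi)>0$ for $0<|\xi|\le2$. Choose a real even Schwartz
function $\varphi$, with spectrum in $\{1\le|\xi|\le2\}$, such that
$\widehat\varphi\,\widehat\psi$ is radial and
$\int_0^\infty\widehat\varphi(t\xi)\widehat\psi(t\xi)\,dt/t=1$ for
$\xi\ne0$. We have Calder\'on's formula
\begin{equation}\label{calderon}
f^\tau:=\int_\tau^{1/\tau}\psi_t*\varphi_t*f\,\frac{dt}t
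\longrightarrow f\quad\text{in }L^p\text{ as }\tau\to0 .
\end{equation}
Indeed, $f^\tau=\Theta_\tau*f-\Theta_{1/\tau}*f$ for a Schwartz function
$\Theta$ of integral one, and $\int f=0$ when $p=1$.

Let $g=(S_\varphi f)^{1/s}$. By Theorem \ref{area} and \eqref{calderon},
$0<\|g\|_q\lesssim1$. Let $C_0$ be the norm of $M$ on $L^q$. Following Rubio
de Francia \cite{rf}, set
$$
G=\sum_{j=0}^\infty(2C_0)^{-j}M^{j+1}g .
$$
This function is positive and lower semicontinuous, $g\le G$ almost
everywhere, $\|G\|_q\lesssim1$, and $MG\le2C_0G$ everywhere. Put
$$
\Lambda=2C_0\cdot40^n,\qquad \Omega_k=\{G>\Lambda^k\},\quad k\in\mathbb Z .
$$
The sets $\Omega_k$ are open and of finite measure, and for each fixed
$\gamma>0$,
\begin{equation}\label{layers}
\sum_k\Lambda^{\gamma k}\mathbf 1_{\Omega_k}\lesssim G^\gamma .
\end{equation}
Let $\W_k$ be the colored family given by Lemma \ref{whitney} for
$\Omega_k$, and let $\W$ be the disjoint union of the $\W_k$. We write
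$k(B)=k$ for $B\in\W_k$. If the average of $G$ over a ball $B'$ exceeds
$\Lambda^{k+1}$, then $2C_0G\ge MG>40^{-n}\Lambda^{k+1}$ on $40B'$, so that
$40B'\subset\Omega_k$. Hence
\begin{equation}\label{parent}
\frac1{|B'|}\int_{B'}G>\Lambda^{k+1}\quad\Longrightarrow\quad
B'\subset B\ \text{ for some }B\in\W_k .
\end{equation}
In particular, for each $B\in\W_k$ we may fix a ball $B^*\in\W_{k-1}$ that
contains $2B$.

For a family $u=(u_B)_{B\in\W}$ of functions or fields, where $u_B$ vanishes
outside $2B$, define
$$
[u]_\gamma=\bigg(\sum_{B\in\W}\Lambda^{-\gamma rk(B)}\|u_B\|_r^r\bigg)^{1/r}.
$$
Each point lies in at most $N_0$ of the balls $2B$ with $B\in\W_k$, and in
none of them if it is outside $\Omega_k$. So H\"older's inequality for sums
and \eqref{layers} give
$$
\sum_B|u_B|\lesssim
G^\gamma\bigg(\sum_B\Lambda^{-\gamma rk(B)}|u_B|^r\bigg)^{1/r}.
$$
Since $\frac1{2q}+\frac1r=\frac1q$ and $\frac{s-1/2}q+\frac1r=\frac1p$, we
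obtain
\begin{equation}\label{synth}
\Big\|\sum_B|u_B|\Big\|_q\lesssim[u]_{1/2},\qquad
\Big\|\sum_B|u_B|\Big\|_p\lesssim[u]_{s-1/2}.
\end{equation}
Let $X$ be the space of families $y=(y_B)_{B\in\W}$ with $y_B\in Y(B)$ and
$\|y\|_X:=[y]_{s-1/2}<\infty$. It is an $\ell^r$-sum of closed subspaces of
$L^r$, and hence a reflexive Banach space. By \eqref{synth}, the map
$\Sigma y=\sum_By_B$ is bounded from $X$ to $L^p$.

\medskip
\noindent\textit{Step 2: there is $y\in X$ with $\Sigma y=f$ and
$\|y\|_X\lesssim1$.}
We use the tent decomposition of Coifman, Meyer and Stein \cite{cms}.
Enumerate each $\W_k$. Given $x\in\Rn$ and $t>0$, let $k$ be the integer for
which the average of $G$ over $B(x,t)$ lies in
$(\Lambda^{k+1},\Lambda^{k+2}]$, and assign $(x,t)$ to the first ball of
$\W_k$ that contains $B(x,t)$. Such a ball exists by \eqref{parent}. This
splits the upper half-space into Borel sets $Z_B$, $B\in\W$. Put
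$$
y_B^\tau=\iint_{Z_B\cap\{\tau<t<1/\tau\}}
(\varphi_t*f)(x)\,\psi_t(\cdot-x)\,\frac{dx\,dt}t .
$$
By \eqref{PY}, $\psi_t(\cdot-x)\in Y_0(B)$ for $(x,t)\in Z_B$. The integral
is a Bochner integral in $L^r$, and so $y_B^\tau\in Y(B)$. Also,
$\sum_By_B^\tau=f^\tau$ pointwise.

Let $B\in\W_k$ and $E_B=B\cap\{G\le2\Lambda^{k+2}\}$. By Chebyshev's
inequality, $E_B$ contains at least half of $B(x,t)$ whenever
$(x,t)\in Z_B$. Furthermore, $S_\varphi f\le G^s\lesssim\Lambda^{sk}$ almost
everywhere on $E_B$. Hence, for $\phi\in L^{r'}$, Fubini's theorem and
Theorem \ref{area} yield
\begin{align*}
|\langle y_B^\tau,\phi\rangle|
&\le\iint_{Z_B}|\varphi_t*f(x)|\,|\psi_t*\phi(x)|\,\frac{dx\,dt}t\\
&\lesssim\int_{E_B}S_\varphi f\;S_\psi\phi
\lesssim\Lambda^{sk}|B|^{1/r}\|\phi\|_{r'} .
\end{align*}
Because $r/2=q$, it follows from \eqref{layers} that
$$
\|y^\tau\|_X^r\lesssim\sum_k\Lambda^{qk}\sum_{B\in\W_k}|B|
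\lesssim\sum_k\Lambda^{qk}|\Omega_k|\lesssim1 .
$$
Let $y$ be a weak limit in $X$ of $y^\tau$ along a sequence $\tau\to0$. Then
$\|y\|_X\lesssim1$, and $\Sigma y=f$ by \eqref{calderon}.

\medskip
\noindent\textit{Step 3: the fields $w_i$.}
Apply Lemma \ref{local} with $\e=(4N_0\Lambda^s)^{-1}$. For a ball
$B=B(x_B,t_B)$ in $\W_k$, set
$$
w_{B,j}(x)=\Lambda^k\,\omega_j\Big(\frac{x-x_B}{t_B}\Big),
\qquad1\le j\le J,
$$
so that $w_{B,j}\in\T(2B)$. Let $L$ be a positive integer, to be chosen in
Step 4; until then, the implicit constants do not depend on $L$. Consider
the $N_1=LN_0J$ triples $i=(\ell,c,j)$, where $\ell$ is a residue class
modulo $L$, $c$ is a color, and $1\le j\le J$. Let $\W^i$ be the set of
balls $B\in\W$ of color $c$ with $k(B)\equiv\ell\pmod L$, and define
$$
w_i=\sum_{B\in\W^i}w_{B,j}.
$$
By \eqref{layers}, $\sum_B|w_{B,j}|\lesssim G$. Hence the series converges
in $L^q$, and we have $w_i\in L^q_\A$ and $\|w_i\|_q\lesssim1$.

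\medskip
\noindent\textit{Step 4: an approximate solution.}
We claim that, if $L$ is large enough, then for every $y\in X$ there are
$h_i\in L^q_\A$ and $y'\in X$ such that
\begin{equation}\label{claim}
\Sigma y=\sum_iF'(w_i)h_i+\Sigma y',\qquad
\|h_i\|_q\lesssim\|y\|_X,\qquad\|y'\|_X\le\tfrac12\|y\|_X .
\end{equation}
After a translation and a dilation, Lemma \ref{local} gives, for each
$B\in\W_k$,
\begin{equation}\label{yB}
y_B=\sum_{j=1}^JF'(w_{B,j})h_{B,j}+z_B,
\end{equation}
where $h_{B,j}\in\T(2B)$, $z_B\in Y(2B)$ and
$$
\|h_{B,j}\|_r\lesssim\Lambda^{-(s-1)k}\|y_B\|_r,\qquad
\|z_B\|_r\le\e\|y_B\|_r .
$$
Thus $[(h_{B,j})_B]_{1/2}\lesssim\|y\|_X$. By \eqref{synth}, the field
$$
h_i=\sum_{B\in\W^i}h_{B,j},\qquad i=(\ell,c,j),
$$
belongs to $L^q_\A$ and satisfies $\|h_i\|_q\lesssim\|y\|_X$.

Fix $i=(\ell,c,j)$ for the moment, and write $w_B$ and $h_B$ for $w_{B,j}$
and $h_{B,j}$. Let $w^k$ and $h^k$ be the sums of $w_B$ and of $h_B$ over
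$B\in\W^i\cap\W_k$. The terms of each of these sums have disjoint supports,
and the sums vanish unless $k\equiv\ell\pmod L$. Put
$$
w^{<k}=\sum_{k'<k}w^{k'},\qquad h^{<k}=\sum_{k'<k}h^{k'},\qquad
\beta_k=\Lambda^{-k/2}\|h^k\|_r .
$$
Then $\|\beta\|_{\ell^r}\lesssim\|y\|_X$, and for $k\equiv\ell\pmod L$ we
have
\begin{equation}\label{lower}
|w^{<k}|\lesssim\Lambda^{k-L},\qquad
\Lambda^{-k/2}\|h^{<k}\|_r\le\sum_{\nu\ge L}\Lambda^{-\nu/2}\beta_{k-\nu}.
\end{equation}
For $B\in\W^i\cap\W_k$, define
\begin{align*}
e_B^i&=F'(w^{<k}+w_B)(h^{<k}+h_B)-F'(w^{<k})h^{<k}-F'(w_B)h_B\\
&=\big[F'(w^{<k}+w_B)-F'(w^{<k})\big]h^{<k}
 +\big[F'(w^{<k}+w_B)-F'(w_B)\big]h_B ,
\end{align*}
and let $e_B^i=0$ for $B\notin\W^i$. Almost everywhere, $F'(w^{<k})h^{<k}$
tends to $F'(w_i)h_i$ as $k\to\infty$, and to $0$ as $k\to-\infty$.
Telescoping in $k$, we get
\begin{equation}\label{tele}
F'(w_i)h_i=\sum_k\sum_{B\in\W^i\cap\W_k}\big(F'(w_B)h_B+e_B^i\big)
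\quad\text{a.e.}
\end{equation}

Next we check that $e_B^i\in Y(2B)$. The series over balls that defines
$w^{<k}$ converges pointwise and boundedly, and the one that defines
$h^{<k}$ converges in $L^r$. Replace both by finite partial sums in the
definition of $e_B^i$, and expand by multilinearity. Every term that remains
has $w_B$ or $h_B$ among its arguments, so it belongs to $Y_0(2B)$ by
\eqref{member}. By dominated convergence, these approximations tend to
$e_B^i$ in $L^r$.

Since $|\nabla F(a+a')-\nabla F(a)|\lesssim|a'|(|a|+|a'|)^{s-2}$, the second
expression for $e_B^i$ and \eqref{lower} show that
$$
|e_B^i|\lesssim\Lambda^{(s-1)k}
\big(|h^{<k}|+\Lambda^{-L}|h^k|\big)\mathbf 1_{2B}.
$$
The balls $2B$ with $B\in\W^i\cap\W_k$ are disjoint. Therefore, using
\eqref{lower} again,
$$
\Lambda^{-(s-1/2)k}\bigg(\sum_{B\in\W_k}\|e_B^i\|_r^r\bigg)^{1/r}
\lesssim\sum_{\nu\ge L}\Lambda^{-\nu/2}\beta_{k-\nu}+\Lambda^{-L}\beta_k .
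$$
Taking $\ell^r$ norms in $k$, we arrive at
\begin{equation}\label{error}
[e^i]_{s-1/2}\le C_1\Lambda^{-L/2}\|y\|_X,
\end{equation}
where $C_1$ does not depend on $L$, $f$ or $y$.

Now choose $L$ so that $C_1LN_0J\Lambda^{-L/2}\le\e$, and put
$z'_B=z_B-\sum_ie_B^i$. Then $z_B'\in Y(2B)$, and \eqref{error} gives
$[z']_{s-1/2}\le2\e\|y\|_X$. By \eqref{yB} and \eqref{tele},
$$
\Sigma y=\sum_iF'(w_i)h_i+\sum_Bz_B' .
$$
All the series involved converge absolutely almost everywhere, because of
\eqref{synth}. It remains to move each $z'_B$ to the ball $B^*$. For
$Q\in\W$, let
$$
y'_Q=\sum_{B:\,B^*=Q}z_B' .
$$
The supports of the terms overlap at most $N_0$ times, so the series
converges in $L^r$ and
$\|y'_Q\|_r^r\le N_0^{r-1}\sum_{B^*=Q}\|z'_B\|_r^r$. Since
$Y(2B)\subset Y(B^*)$, we have $y'_Q\in Y(Q)$. As $k(B^*)=k(B)-1$,
$$
\|y'\|_X\le N_0\Lambda^s[z']_{s-1/2}\le2\e N_0\Lambda^s\|y\|_X
=\tfrac12\|y\|_X .
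$$
This proves \eqref{claim}.

\medskip
\noindent\textit{Step 5: iteration.}
Let $y^{(0)}$ be the family obtained in Step 2. Applying \eqref{claim} to
$y^{(\nu)}$ for $\nu=0,1,2,\dots$, we obtain fields $h_i^{(\nu)}$ and the
next family $y^{(\nu+1)}$, with
$\|h_i^{(\nu)}\|_q+\|y^{(\nu)}\|_X\lesssim2^{-\nu}$ and
$$
f=\sum_iF'(w_i)\big(h_i^{(0)}+\dots+h_i^{(\nu)}\big)+\Sigma y^{(\nu+1)} .
$$
The series $h_i=\sum_\nu h_i^{(\nu)}$ converges in $L^q_\A$, and
$\|h_i\|_q\lesssim1$. Since $\nabla F(w_i)\in L^{q/(s-1)}$, we may pass to
the limit in $L^p$, and we conclude that $f=\sum_iF'(w_i)h_i$. The number of
terms is $N_1=LN_0J$, which does not depend on $f$.
\end{proof}

\section{Proof of Theorem~\ref{lacunary}}
\label{proof-lacunary}

We split $v$ into frequencies far below $2^{j^2}$, near it, and far above
it. Apart from negligible terms, degeneracy leaves only the contributions
that are at least quadratic in the middle part, and these can be summed by a
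square function estimate.

\begin{proof}[\textbf{Proof of Theorem~\ref{lacunary}}]
Let $q=sp$. By homogeneity and density we may assume that $\|v\|_q=1$ and
$\widehat v\in C_c^\infty(\Rn\setminus\{0\})$. Put
$$
\lambda_j=2^{j^2},\qquad R_j=2^{j(j-1)},\qquad
\zeta_j(x)=\chi(x)e^{-i\lambda_j\xi_0\cdot x},
$$
so that $R_j=2^{-j}\lambda_j$, $R_{j+1}=2^j\lambda_j$ and
$b_j=\operatorname{Re}\zeta_j$. It suffices to bound
$\sum_j|\int\zeta_jF(v)|$. Each term is $O(1)$ by H\"older's inequality, so
we may restrict the sum to those $j$ with $2^j\ge8s$.

Let $\theta$ be a smooth real radial function, equal to $1$ for $|\xi|\le1$
and to $0$ for $|\xi|\ge2$. Set $v_j=\theta(D/R_j)v$ and $d_j=v_{j+1}-v_j$.
These fields are annihilated by $\A$, and $|v_j|\lesssim Mv$. By Taylor's
formula,
\begin{equation}\label{taylor}
F(v)=F(v_j)+F'(v_j)d_j+Q_j+\big(F(v)-F(v_{j+1})\big),
\end{equation}
where $|Q_j|\lesssim|d_j|^2(Mv)^{s-2}$. We integrate the four terms against
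$\zeta_j$ in turn.

The spectrum of $\chi F(v_j)$ lies in the ball of radius
$2sR_j+1<\lambda_j$ about the origin. Hence $\int\zeta_jF(v_j)=0$.

The spectrum of $\zeta_j\nabla F(v_j)$ lies within distance $2sR_j$ of
$-\lambda_j\xi_0$. We have $\Pi(D)d_j=d_j$, and degeneracy at $\xi_0$ means
that $\Pi(\xi_0)\nabla F(v_j)=0$. Therefore
$$
\int\zeta_j\,F'(v_j)d_j=\int\zeta_j\,F'(v_j)\big(\mu_j(D)d_j\big),
$$
where
$$
\mu_j(\xi)=\theta\Big(\frac{\xi-\lambda_j\xi_0}{2sR_j}\Big)
\big(\Pi(\xi)-\Pi(\xi_0)\big).
$$
In the variable $\eta=(\xi-\lambda_j\xi_0)/(2sR_j)$, this symbol becomes
$\theta(\eta)\big(\Pi(\xi_0+2s2^{-j}\eta)-\Pi(\xi_0)\big)$. Here
$|2s2^{-j}\eta|\le1/2$ on the support of $\theta$, so the rescaled symbol
and each of its derivatives are $O(2^{-j})$. It follows that the kernel of
$\mu_j(D)$ has $L^1$ norm $O(2^{-j})$, and
$$
\Big|\int\zeta_j\,F'(v_j)d_j\Big|
\lesssim2^{-j}\|\chi\|_{p'}\|v_j\|_q^{s-1}\|d_j\|_q\lesssim2^{-j}.
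$$

For any choice of signs, the symbols
$\sum_j\pm\big(\theta(\xi/R_{j+1})-\theta(\xi/R_j)\big)$ satisfy Mikhlin's
condition uniformly, since at most two summands are nonzero at each point.
By Khinchine's inequality, $\|(\sum_j|d_j|^2)^{1/2}\|_q\lesssim1$.
Consequently,
$$
\sum_j\Big|\int\zeta_jQ_j\Big|\lesssim\|\chi\|_{p'}
\Big\|\Big(\sum_j|d_j|^2\Big)^{1/2}\Big\|_q^2\,\|Mv\|_q^{s-2}\lesssim1 .
$$

Finally, $v-v_{j+1}=\B u_j$, where $u_j$ is the Schwartz map with
$$
\widehat{u_j}(\xi)=\frac{1-\theta(\xi/R_{j+1})}{\kappa(\xi)}\,
\widehat v(\xi).
$$
Mikhlin's theorem gives
$\|\partial^\alpha u_j\|_q\lesssim R_{j+1}^{|\alpha|-m}$ for
$|\alpha|\le m$. The difference $F(v)-F(v_{j+1})$ is a sum of $s$ terms
$\widetilde F(\B u_j,w_2,\dots,w_s)$, in which each $w_k$ is $v$ or
$v_{j+1}$, and hence is the image under $\B$ of a Schwartz map. By
\eqref{null2},
$$
\int\zeta_j\widetilde F(\B u_j,w_2,\dots,w_s)
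=\int\widetilde F\big(\zeta_j\B u_j-\B(\zeta_ju_j),w_2,\dots,w_s\big).
$$
By the Leibniz rule, the first argument on the right is a combination of the
products $\partial^\beta\zeta_j\,\partial^\alpha u_j$ with
$|\alpha|+|\beta|=m$ and $|\beta|\ge1$. Since
$\|\partial^\beta\zeta_j\|_{p'}\lesssim\lambda_j^{|\beta|}$, H\"older's
inequality yields
$$
\Big|\int\zeta_j\big(F(v)-F(v_{j+1})\big)\Big|
\lesssim\sum_{\nu=1}^m\Big(\frac{\lambda_j}{R_{j+1}}\Big)^\nu
\lesssim2^{-j}.
$$
Inserting the four estimates in \eqref{taylor} and summing over $j$, we
obtain the theorem.
\end{proof}

\section{Further results}
\label{further}

\subsection{Other nondegenerate quantities}
The Jacobian and the div-curl product are not constant along any direction,
so Theorem \ref{main} applies to them. Nondegeneracy is also easy to check
in the following cases, in each of which every function in $\Ha^p$,
$1\le p<\infty$, is a signed sum of boundedly many values of the quantity.

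\begin{itemize}
\item[(a)] The complex Monge--Amp\`ere operator
$\det(\partial^2u/\partial z_j\partial\bar z_k)$ on $\mathbb C^d$, $d\ge2$,
with $u\in\dot W^{2,dp}$ real. Here $V$ and $\A$ are as in Corollary
\ref{hessian}, and the derivative at the Hessian of $|z|^2$ in the direction
$\xi\otimes\xi$ is $|\xi|^2/4$.
\item[(b)] The top power $\omega\wedge\dots\wedge\omega$ of a closed
$2$-form $\omega\in L^{dp}$ on $\R^{2d}$, $d\ge2$. The kernel at $\xi$
consists of the forms $\xi\wedge a$. If $\omega_0$ is a symplectic form,
then $\xi\wedge a\wedge\omega_0^{d-1}\ne0$ for a suitable $a$.
\item[(c)] The source term $\operatorname{tr}\big((\nabla u)^2\big)$ in the
equation for the pressure of an incompressible fluid, where
$u\in\dot W^{1,2p}(\Rn,\Rn)$ and $\operatorname{div}u=0$. Here $V$ is the
space of traceless matrices, on which the bilinear form
$\operatorname{tr}(ah)$ is nonsingular.
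\end{itemize}

\subsection{A degenerate quantity with dense span}
Degeneracy sometimes shows itself through a linear constraint. For instance,
the minor $\partial_1u_1\partial_2u_2-\partial_2u_1\partial_1u_2$ on $\R^3$
is degenerate at $(0,0,1)$, and for $u\in\dot W^{1,2}$ its integral over
almost every horizontal plane vanishes. In general, however, there need not
be any such constraint.

\begin{cor}\label{dense}
There is a quadratic null Lagrangian $F$ on $\R^2$ such that, for every
$1\le p<\infty$, the sums of the series $\sum_j\pm F(v_j)$ with
$v_j\in L^{2p}_\A$ and $\sum_j\|v_j\|_{2p}^2<\infty$ form a dense proper
subspace of $\Ha^p$.
\end{cor}

\begin{proof}
Let the fields annihilated by $\A$ be the Hessians of maps
$u:\R^2\to\R^2$, and let
$$
F(\nabla^2u)=\det\nabla(\partial_1u).
$$
This null Lagrangian does not depend on $\partial_2^2u$, so it is degenerate
at $(0,1)$. By Theorem \ref{main}, the subspace in question is proper.

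On the other hand, the Schwartz maps whose spectrum is compact and does not
meet the line $\xi_1=0$ are dense in $\dot W^{1,2p}(\R^2,\R^2)$, and each of
them equals $\partial_1u$ for a Schwartz map $u$. By Theorem \ref{upper} and
polarization, the Jacobian is continuous from $\dot W^{1,2p}$ to $\Ha^p$.
Hence the closure of the subspace contains all Jacobians. By Theorem
\ref{main}, applied to the Jacobian, this closure is $\Ha^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{clms} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes,
{\it Compensated compactness and Hardy spaces},
J. Math. Pures Appl. (9) 72 (1993), 247--286.

\bibitem{cms} R. Coifman, Y. Meyer and E. M. Stein,
{\it Some new function spaces and their applications to harmonic analysis},
J. Funct. Anal. 62 (1985), 304--335.

\bibitem{crw} R. Coifman, R. Rochberg and G. Weiss,
{\it Factorization theorems for Hardy spaces in several variables},
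Ann. of Math. (2) 103 (1976), 611--635.

\bibitem{fs} C. Fefferman and E. M. Stein,
{\it $H^p$ spaces of several variables},
Acta Math. 129 (1972), 137--193.

\bibitem{gr} A. Guerra and B. Rai\c{t}\u{a},
{\it Quasiconvexity, null Lagrangians, and Hardy space integrability under
constant rank constraints},
Arch. Ration. Mech. Anal. 245 (2022), 279--320.

\bibitem{ho} L. H\"ormander,
`The Analysis of Linear Partial Differential Operators I',
Springer-Verlag, Berlin, 1983.

\bibitem{hy} T. Hyt\"onen,
{\it The $L^p$-to-$L^q$ boundedness of commutators with applications to the
Jacobian operator},
J. Math. Pures Appl. (9) 156 (2021), 351--391.

\bibitem{jp} S. Janson and J. Peetre,
{\it Paracommutators---boundedness and Schatten--von Neumann properties},
Trans. Amer. Math. Soc. 305 (1988), 467--504.

\bibitem{lmzw} C. Li, A. McIntosh, K. Zhang and Z. Wu,
{\it Compensated compactness, paracommutators, and Hardy spaces},
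J. Funct. Anal. 150 (1997), 289--306.

\bibitem{li} S. Lindberg,
{\it On the Hardy space theory of compensated compactness quantities},
Arch. Ration. Mech. Anal. 224 (2017), 709--742.

\bibitem{mu} F. Murat,
{\it Compacit\'e par compensation: condition n\'ecessaire et suffisante de
continuit\'e faible sous une hypoth\`ese de rang constant},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 69--102.

\bibitem{ra} B. Rai\c{t}\u{a},
{\it Potentials for $\A$-quasiconvexity},
Calc. Var. Partial Differential Equations 58 (2019), Paper No. 105.

\bibitem{rf} J. L. Rubio de Francia,
{\it Factorization theory and $A_p$ weights},
Amer. J. Math. 106 (1984), 533--547.

\bibitem{st} E. M. Stein,
`Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals', Princeton University Press, Princeton, 1993.

\bibitem{uc} A. Uchiyama,
{\it The factorization of $H^p$ on the space of homogeneous type},
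Pacific J. Math. 92 (1981), 453--468.

\bibitem{nj} {\it Hardy space functions that are not Jacobians},
preprint, arXiv:2612.11999, 2026.

\end{thebibliography}
\end{document}
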